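# A short proof that Tamagawa numbers divide derived Heegner points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jetchev proved that Kolyvagin's divisibility index $m_\infty$ of the derived Heegner points is at least $\operatorname{ord}_p c_q$ for every Tamagawa number $c_q$. We give a short proof which uses only cohomology with coefficients in $E[p]$, one dimension count and one auxiliary prime. It needs no core vertices and no structure theory of Selmer groups.

## 1. Introduction

Let $E/\mathbb Q$ be an elliptic curve of conductor $N$, with Tamagawa numbers $c_q=[E(\mathbb Q_q):E^0(\mathbb Q_q)]$. Let $K$ be an imaginary quadratic field in which every prime dividing $N$ splits. Let $p$ be an odd prime such that $G_{\mathbb Q}\to \mathrm{GL}(E[p])$ is surjective.

For $k\ge0$, let $\Lambda_k$ be the set of squarefree products, including $1$, of primes $\ell$ that are inert in $K$ and satisfy $\ell+1\equiv a_\ell\equiv 0 \pmod{p^k}$. Let $K[n]$ be the ring class field of conductor $n$, and let $P_n\in E(K[n])$ be Kolyvagin's derived Heegner point (see §2).

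**Theorem.** *Let $q\mid N$ be a prime and suppose that $p^k\mid c_q$. Then $P_n\in p^kE(K[n])$ for every $n\in\Lambda_k$.*

Kolyvagin's index is defined as follows. For $n\in\Lambda_1$ put
$$M(n)=\sup\{k: n\in\Lambda_k\},\qquad m'(n)=\sup\{j:P_n\in p^jE(K[n])\}.$$
Put $m(n)=m'(n)$ if $m'(n)<M(n)$, and $m(n)=\infty$ otherwise. Let $m_r$ be the minimum of $m(n)$ over those $n$ with $r$ prime factors, and let $m_\infty=\lim m_r$.

**Corollary** (Jetchev [Je, Theorem 1.4]). $\ m_\infty\ge \max_{q\mid N}\operatorname{ord}_p c_q$.

*Proof.* Suppose $m(n)<\operatorname{ord}_p c_q$ and put $k=m(n)+1$. Then $n\in\Lambda_k$ and $p^k\mid c_q$, but $P_n\notin p^kE(K[n])$. This contradicts the Theorem. ∎

When $P_1=y_K$ has infinite order, Kolyvagin's formula $\#\text{Ш}(E/K)[p^\infty]=p^{2(m_0-m_\infty)}$ [Ko, Mc] turns this into Jetchev's bound for Ш.

*A convention.* The arXiv version of [Je] prints $\le$ for $<$ in the definition of $m(n)$. The invariant meant there is Kolyvagin's, defined above: $P_n$ is canonical only modulo $p^{M(n)}$. Jetchev's proof computes $m_\infty$ from conductors with $M(n)$ large, and for those the Theorem gives the bound under either reading.

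### Previous work

The simplest proof of the Corollary that I know of is Jetchev's own. He observed that Kolyvagin's classes satisfy a local condition at $q$ smaller than the Kummer condition, and he exploited this through the structure of Selmer groups at core vertices. Analogues for Kato's Euler system are due to Mazur–Rubin [MR, Proposition 6.2.6] and Büyükboduk [Bü]. The latter relies on the Mazur–Rubin theory of Kolyvagin systems.

Sharper results need much deeper input.

- Burungale, Castella, Grossi and Skinner [BCGS] prove $m_\infty=\sum_q\operatorname{ord}_pc_q$ for good ordinary $p>3$ split in $K$, under mild further hypotheses. They use the anticyclotomic main conjecture. See also Zanarella [Za] and Castella–Sano [CS].
- The Birch–Swinnerton-Dyer formula in rank at most one, announced in [OA], would give the same equality for an optimal parametrization when $y_K$ has infinite order.

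I do not prove that equality here.

### What is new

The contribution is the proof. By induction on $k$, every $P_n$ can be divided by $p^{k-1}$, which gives classes $\kappa_n\in H^1(K,E[p])$. Their local conditions are smaller than maximal isotropic in *both* eigenspaces of complex conjugation. So at *every* conductor $n$, duality provides a nonzero test class of each sign orthogonal to those conditions. One prime that detects $\kappa_n$ and both test classes then contradicts reciprocity, unless $\kappa_n=0$.

| | [Je] | This paper |
|---|---|---|
| Coefficients | $E[p^m]$, $m$ large | $E[p]$ |
| Kolyvagin's theorems on the $m_r$ | used to choose a conductor | not used |
| Core vertices | built by an iteration | not used |
| Use of duality | invariants of Selmer modules, lozenge diagrams | one dimension count and reciprocity |
| Auxiliary primes | number depends on a Selmer group | one per induction step |
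| Sign of $\kappa_n$ under conjugation | needed | not needed |

The proof also does not need Jetchev's assumptions that $p\nmid N$, that $y_K$ has infinite order, and that the parametrization is optimal.

Several ideas are borrowed. The smaller local condition at $q$ is adapted from [Je]. Passing to $E[p]$ at the first nonvanishing level, and producing auxiliary classes by duality, are devices found in [Ko], [Mc] and [MR]. Lemmas 1 and 3 are versions of Kolyvagin's standard computations [Gr, Mc], with the transverse condition of [MR, Ho]. All three lemmas are proved in full, and no result of [Je] is used.

## 2. Notation and classical facts

Fix a complex conjugation $\tau$, and an embedding $\overline K\hookrightarrow\overline K_v$ for each place $v$ of $K$.

### The Galois image

The image of $G_K$ in $\mathrm{GL}(E[p])$ contains all squares. It therefore contains all unipotent elements, and hence $\mathrm{SL}_2(\mathbb F_p)$. So $E[p]$ is an irreducible $G_K$-module with nonabelian image. Since $K[n]/K$ is abelian,
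$$E(K[n])[p]=0. \tag{1}$$

### Ring class fields

The extension $K[n]/K$ is unramified outside $n$. For an inert prime $\ell$ write $\lambda=\ell\mathcal O_K$. Choose $F_\ell,\sigma_\ell\in G_{K_\lambda}$ lifting the local Artin symbols of $\ell$ and of a unit that generates $\mathbb F_{\ell^2}^\times/\mathbb F_\ell^\times$. The idèles of $\mathbb Q$ act trivially on ring class fields, so for $n\in\Lambda_0$:

- $F_\ell$ is an arithmetic Frobenius element, and it fixes $K[n]$ whether or not $\ell\mid n$;
- $\sigma_\ell$ lies in the inertia group, and $\sigma_\ell^{\ell+1}$ fixes $K[n]$;
- the $\sigma_\ell$ with $\ell\mid n$ generate $\operatorname{Gal}(K[n]/K[1])$.

### Heegner points

Fix a parametrization $\varphi:X_0(N)\to E$ with $\varphi(\infty)=0$, and an ideal $\mathcal N$ with $\mathcal O_K/\mathcal N\cong\mathbb Z/N$. Let $\mathcal O_n=\mathbb Z+n\mathcal O_K$, and put
$$x_n=[\mathbb C/\mathcal O_n\to\mathbb C/(\mathcal N\cap\mathcal O_n)^{-1}],\qquad y_n=\varphi(x_n)\in E(K[n]).$$
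Fix a set $\Sigma\subset G_K$ of representatives for $\operatorname{Gal}(K[1]/K)$, and put
$$D_\ell=\sum_{i=1}^{\ell}i\sigma_\ell^i,\qquad D_n=\prod_{\ell\mid n}D_\ell,\qquad P_n=\sum_{s\in\Sigma}sD_ny_n .$$

We use the three basic properties of Heegner points. Here $\ell$ is a prime with $n\ell\in\Lambda_0$, and $\pi$ is the Frobenius endomorphism of $E$ modulo $\ell$.

- **(H1)** $\sum_{i=0}^{\ell}\sigma_\ell^i\,y_{n\ell}=a_\ell y_n$.
- **(H2)** $y_{n\ell}\equiv\pi(y_n)$ modulo every prime above $\ell$.
- **(H3)** $y_n\in E^0(K[n]_w)+E(\mathbb Q)_{\rm tors}$ for every finite place $w\nmid n$ of $K[n]$.

Properties (H1) and (H2) are [Gr, Proposition 3.7]. They follow from the equality of divisors $T_\ell x_n=\sum_{i=0}^\ell\sigma_\ell^i x_{n\ell}$ and the Eichler–Shimura congruence. In the form above they hold for $\mathbb Q(i)$ and $\mathbb Q(\sqrt{-3})$ as well.

Property (H3) is [GZ, III, Proposition 3.1], as used in the proof of [Gr, Proposition 6.2]. The reason for it is that primes dividing $N$ split in $K$. At such a prime, $x_n$ reduces into the same component of the smooth locus of the special fibre as one of the cusps $\infty$ and $0$. The images of these cusps are rational torsion points.

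We multiply all the $y_n$ by $\#E(\mathbb Q)_{\rm tors}$, which is prime to $p$. This affects neither (H1), (H2) nor the Theorem. Let $Y_n\subset E(K[n])$ be the group generated by the $G_K$-conjugates of the $y_d$ with $d\mid n$. Then (H3) becomes
$$Y_n\subset E^0(K_v^{\rm ur})\quad\text{for every finite } v\nmid n. \tag{2}$$

### Local facts

The group $E(K_v)/E^0(K_v)$ is cyclic or has order at most $4$ [Si, Theorem VII.6.1]. By Lang's theorem (see the proof of [Mi, I.3.8]),
$$H^1(K_v^{\rm ur}/K_v,\,E^0(K_v^{\rm ur}))=0. \tag{3}$$

### Duality

Write $H=H^1(K,E[p])$ and $H_v=H^1(K_v,E[p])$, and let $\delta_v:E(K_v)\to H_v$ be the Kummer map. We ignore the complex place, where $H_v=0$. The Weil pairing gives perfect symmetric pairings $\langle\ ,\ \rangle_v:H_v\times H_v\to\mathbb F_p$, and $\langle\tau x,\tau y\rangle_{\tau v}=\langle x,y\rangle_v$. We use the following theorems of Tate and Poitou [Mi, I.2.3, I.2.6, I.3.4, I.4.10].

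- **(D1)** The subspace $\operatorname{im}\delta_v$ is isotropic. For $v\nmid Np$ it equals the space $H_v^{\rm ur}$ of unramified classes, which is its own annihilator.
- **(D2)** $\sum_v\langle x,y\rangle_v=0$ for all $x,y\in H$.
- **(D3)** Let $S$ be a finite set of places containing those above $Np$. The classes in $H$ unramified outside $S$ have an image in $\bigoplus_{v\in S}H_v$ that is its own annihilator.

## 3. Proof of the Theorem

Fix $q$. We use induction on $k$, the case $k=0$ being trivial. So let $k\ge1$ and $p^k\mid c_q$. Since $\Lambda_k\subset\Lambda_{k-1}$, the induction hypothesis gives
$$P_n=p^{k-1}Q_n\quad\text{with } Q_n\in E(K[n]),\qquad\text{for every } n\in\Lambda_k .$$

For a prime $\ell\in\Lambda_k$, write $a_\ell=p^ka$ and $\ell+1=p^kb$. The relation $\pi^2-a_\ell\pi+\ell=0$ becomes
$$\pi^2-1=p^k(a\pi-b). \tag{4}$$
We identify $E[p]$ with its reduction at $\lambda$. By (4), $G_{K_\lambda}$ acts trivially on $E[p]$. Hence $H_\lambda=\operatorname{Hom}(G_{K_\lambda},E[p])$ and $\dim H_\lambda^{\rm ur}=2$. For such $\lambda$, and for any finite place $v$, put
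$$H_\lambda^{\rm tr}=\{x\in H_\lambda: x(F_\ell)=0\},\qquad H_v^\circ=\delta_v\big(\{Z\in E(K_v):p^{k-1}Z\in E^0(K_v)\}\big).$$

### Step 1. The classes

**Lemma 1.** *There are classes $\kappa_n\in H$, for $n\in\Lambda_k$, with the following properties.*

*(a) If $\kappa_n=0$, then $P_n\in p^kE(K[n])$.*

*(b) If $v\nmid n$, then $\operatorname{loc}_v\kappa_n\in H_v^\circ$.*

*(c) If $\ell$ is prime and $n\ell\in\Lambda_k$, then $\kappa_{n\ell}(F_\ell)=0$ and $\kappa_{n\ell}(\sigma_\ell)=\pi\,\kappa_n(F_\ell)$.*

*Proof.* On $E(K[n\ell])$ we have $(\sigma_\ell-1)D_\ell=\ell+1-\sum_{i=0}^\ell\sigma_\ell^i$. So (H1) gives
$$(\sigma_\ell-1)D_{n\ell}\,y_{n\ell}=(\ell+1)D_ny_{n\ell}-a_\ell D_ny_n. \tag{5}$$
It follows that, for every $n\in\Lambda_k$, the image of $D_ny_n$ in $Y_n/p^kY_n$ is fixed by $\operatorname{Gal}(K[n]/K[1])$. The image of $P_n$ is therefore independent of $\Sigma$ and fixed by $G_K$. For $g\in G_K$ write
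$$(g-1)P_n=p^kA_n(g),\qquad A_n(g)\in Y_n .$$
By (1), $A_n(g)$ is unique, $A_n$ is a cocycle of $\operatorname{Gal}(K[n]/K)$, and $(g-1)Q_n=pA_n(g)$. Choose $R_n\in E(\overline K)$ with $pR_n=Q_n$. Then
$$\kappa_n(g)=(g-1)R_n-A_n(g)$$
is a cocycle with values in $E[p]$.

(a) The restriction of $\kappa_n$ to $G_{K[n]}$ is the Kummer class of $Q_n$. If it vanishes, then $Q_n\in pE(K[n])$.

(b) By (2) and (3), there is a point $B\in E^0(K_v^{\rm ur})$ with $A_n(g)=(g-1)B$ for all $g\in G_{K_v}$. On $G_{K_v}$ we thus have $\kappa_n(g)=(g-1)(R_n-B)$. Hence $Z=p(R_n-B)$ lies in $E(K_v)$, and $\operatorname{loc}_v\kappa_n=\delta_v(Z)$. The point $p^{k-1}Z=P_n-p^kB$ lies in $E^0$ by (2).

(c) A tilde denotes reduction at the fixed place above $\lambda$. On reductions, $F_\ell$ acts as $\pi^2$ and $\sigma_\ell$ acts trivially. For every $d\in\Lambda_k$, the element $F_\ell$ fixes $K[d]$, so $A_d(F_\ell)=0$ and $\pi^2\tilde P_d=\tilde P_d$. By (4),
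$$\kappa_d(F_\ell)=(\pi^2-1)\tilde R_d=(a\pi-b)\tilde P_d. \tag{6}$$

Put $X=\sum_{s\in\Sigma}sD_ny_{n\ell}$. Then $P_{n\ell}=D_\ell X$, and $\tilde X=\pi\tilde P_n$ by (H2). So $\tilde P_{n\ell}=\tfrac{\ell(\ell+1)}2\,\pi\tilde P_n$. Applying (6) with $d=n\ell$ and $d=n$ gives
$$\kappa_{n\ell}(F_\ell)=\tfrac{\ell(\ell+1)}2\,\pi\,\kappa_n(F_\ell)=0,$$
because $p$ divides $\ell(\ell+1)/2$.

Finally, (5) gives $A_{n\ell}(\sigma_\ell)=bX-aP_n$. Therefore
$$\kappa_{n\ell}(\sigma_\ell)=a\tilde P_n-b\tilde X=(a-b\pi)\tilde P_n=\pi(a\pi-b)\tilde P_n=\pi\,\kappa_n(F_\ell).\qquad∎$$

### Step 2. Two test classes

Fix $n\in\Lambda_k$, which is prime to $Np$. Let $S$ be the set of places dividing $Npn$, and put
$$V=\bigoplus_{v\in S}H_v,\qquad L=\bigoplus_{v\mid Np}H_v^\circ\ \oplus\ \bigoplus_{\lambda\mid n}H_\lambda^{\rm tr}\ \subset V.$$
Superscripts $\pm$ denote eigenspaces of $\tau$. The next lemma is where the hypothesis $p^k\mid c_q$ enters.

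**Lemma 2.** *There are nonzero classes $z^+\in H^+$ and $z^-\in H^-$, unramified outside $S$, whose images in $V$ are orthogonal to $L$.*

*Proof.* Let $L'\supset L$ be obtained by replacing each $H_v^\circ$ by $\operatorname{im}\delta_v$.

*The spaces $L$ and $L'$ are $\tau$-stable and isotropic.* For the summands above $Np$, this follows from their definition and (D1). By local class field theory, $H_\lambda^{\rm tr}=\operatorname{Hom}(K_\lambda^\times/\ell^{\mathbb Z},E[p])$, which is $\tau$-stable. The group $K_\lambda^\times/\ell^{\mathbb Z}K_\lambda^{\times p}$ is cyclic. So the elements of $H_\lambda^{\rm tr}$ have the form $\chi\otimes e$, with $e\in E[p]$ and one fixed character $\chi:G_{K_\lambda}\to\mathbb F_p$. They pair to zero, since $\chi\cup\chi=0$ for odd $p$.

*We have $L^\pm\ne L'^{\pm}$ for both signs.* Let $v\mid q$, so that $K_v=\mathbb Q_q$, and put $\Phi=E(K_v)/E^0(K_v)$. The $p$-part of $\Phi$ is cyclic of order at least $p^k$, so $\Phi[p^{k-1}]\subset p\Phi$. Hence
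$$\operatorname{im}\delta_v\,/\,H_v^\circ\ \cong\ \Phi/(p\Phi+\Phi[p^{k-1}])=\Phi/p\Phi\ne0 .$$
Choose $u\in\operatorname{im}\delta_v$ outside $H_v^\circ$. Since $\tau v\ne v$, the element $u\pm\tau u$ lies in $L'^{\pm}$ but not in $L$.

*The count.* The decomposition $V=V^+\oplus V^-$ is orthogonal, so the pairing is perfect on each summand. Let $W\subset V$ be the image of the classes unramified outside $S$. It is $\tau$-stable, and by (D3), $W^\pm$ is its own annihilator in $V^\pm$. Therefore
$$\dim L^\pm<\dim L'^{\pm}\le\tfrac12\dim V^\pm=\dim W^\pm .$$
So some nonzero element of $W^\pm$ is orthogonal to $L^\pm$. It is automatically orthogonal to $L^\mp$. Since $p$ is odd, it lifts to a class $z^\pm\in H^\pm$ unramified outside $S$. ∎

### Step 3. One prime

**Lemma 3.** *For any three nonzero classes in $H$, there are infinitely many primes $\ell\in\Lambda_k$ such that all three are nonzero in $H_\lambda$.*

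*Proof.* Localization at an inert prime commutes with $\tau$. We may therefore replace each class by one of its nonzero eigencomponents. Call the resulting classes $z_1,z_2,z_3$, with $\tau z_i=\varepsilon_iz_i$.

Put $\Omega=K(E[p^k])$. Some element of $G_K$ acts as $-1$ on $E[p]$, and its $p^{k-1}$-th power acts as $-1$ on $E[p^k]$. This central element of $\operatorname{Gal}(\Omega/K)$ forces $H^1(\Omega/K,E[p])=0$. So each $z_i$ restricts to a nonzero $G_K$-equivariant homomorphism $G_\Omega\to E[p]$. It is surjective because $E[p]$ is irreducible.

Choose a finite Galois extension $\Omega'/\mathbb Q$ containing $\Omega$ such that all three homomorphisms factor through $\Gamma=\operatorname{Gal}(\Omega'/\Omega)$. For $g\in\Gamma$,
$$z_i\big((\tau g)^2\big)=z_i(\tau g\tau)+z_i(g)=(1+\varepsilon_i\tau)\,z_i(g).$$
The eigenvalues of $\tau$ on $E[p]$ are $1$ and $-1$. So the right side vanishes exactly on a subgroup of index $p\ge3$ in $\Gamma$. Three such subgroups cannot cover $\Gamma$, since they share the identity. Choose $g$ outside all three.

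By Chebotarev's theorem, infinitely many primes $\ell\nmid Np$ are unramified in $\Omega'$ and have Frobenius conjugate to $\tau g$. Such an $\ell$ is inert in $K$. Taking trace and determinant on $E[p^k]$ gives $a_\ell\equiv0$ and $\ell\equiv-1\pmod{p^k}$, so $\ell\in\Lambda_k$. Finally, $(\tau g)^2$ is a Frobenius element above $\lambda$ on which no $z_i$ vanishes. ∎

### Step 4. Reciprocity

Suppose that $\kappa_n\ne0$ for some $n\in\Lambda_k$. Take $S$, $L$ and $z^\pm$ as in Step 2. By Lemma 3, choose a prime $\ell\in\Lambda_k$ with $\ell\nmid n$ such that $\kappa_n$, $z^+$ and $z^-$ are all nonzero in $H_\lambda$.

By Lemma 1(b) and (c), the class $\kappa_{n\ell}$ is unramified outside $S\cup\{\lambda\}$, and its image in $V$ lies in $L$. Consider the reciprocity law (D2):
$$\sum_v\langle\kappa_{n\ell},z^\pm\rangle_v=0 .$$
The terms with $v\in S$ sum to zero by Lemma 2. The terms with $v\notin S\cup\{\lambda\}$ vanish by (D1). Hence
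$$\langle\kappa_{n\ell},z^+\rangle_\lambda=\langle\kappa_{n\ell},z^-\rangle_\lambda=0 .$$

The localizations of $z^+$ and $z^-$ at $\lambda$ are nonzero, unramified, and in opposite eigenspaces. They therefore span the plane $H_\lambda^{\rm ur}$. By (D1), $\kappa_{n\ell}$ is unramified at $\lambda$, so $\kappa_{n\ell}(\sigma_\ell)=0$.

Since $\pi$ is invertible on $E[p]$, Lemma 1(c) now gives $\kappa_n(F_\ell)=0$. As $\kappa_n$ is unramified at $\lambda$, it vanishes in $H_\lambda$. This contradicts the choice of $\ell$.

Thus $\kappa_n=0$ for every $n\in\Lambda_k$, and Lemma 1(a) gives $P_n\in p^kE(K[n])$. This completes the induction and proves the Theorem. ∎
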